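\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Efficient Truncated Regression with Hidden Truncation\\ and Unknown Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear regression, $y=w^Tx+\eps$ with $x\in\R^k$, when every sample is truncated by its own hidden rule and the law of the noise is unknown. In the basic example a pair $(x,y)$ is recorded only if $y$ exceeds a threshold that is never observed and is an arbitrary function of $x$. Earlier efficient estimators for truncated regression need a parametric noise model, together with a single truncation set that is either given or simple.

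We show that in this example neither is needed. For every continuous sub-Gaussian noise law, if each sample survives with constant probability, a polynomial-time algorithm attains prediction error $O(\sqrt{k/n})$, the rate of least squares without truncation. No condition is placed on the covariates or on $w$. More generally, the selection of each sample may be arbitrary outside an unknown window in the upper tail of the noise. The price of survival probability $a$ is $\mathrm{poly}(1/a)$ for noise with Gaussian-type tails. For general sub-Gaussian noise, when survival holds with a constant margin, it is $\exp(\Theta(\log^2(1/a)))$, and the lower bound holds even if the noise law and the threshold are known. The algorithm combines exponentially tilted least squares with a semidefinite program that repairs the weights.

As a corollary, we obtain estimators with polynomial time and sample complexity for Heckman-type selection and for self-selection with a known index, with unknown noise law and unknown selection equation.
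\end{abstract}

\section{Introduction}

Data sets are often filtered by the very quantity that they are meant to explain. A wage is recorded only if the worker accepted the offer, and a star is catalogued only if it was bright enough on the night it was observed. In both examples the filter differs from one observation to the next, and the analyst does not see it. Each worker has a private reservation wage, which depends in an unknown way on the same characteristics that determine the offer \cite{Gro74,Nel77}.

The standard model for filtered data is \emph{truncated linear regression} \cite{Tob58,Ame73,HW77}. A response $y=w^Tx+\eps$ is generated from covariates $x\in\R^k$, and the pair is discarded without trace unless $y$ lies in a set $S$. Daskalakis, Gouleakis, Tzamos and Zampetakis \cite{DGTZ19} gave the first polynomial-time estimator, with error $\tilde O(\sqrt{k/n})$. It maximizes the likelihood, and so it uses three pieces of side information: the noise is standard Gaussian, the set $S$ is known, and the same set applies to all samples.

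This side information is what makes the likelihood correct, and the estimator is in general inconsistent without it \cite{AS82}. Later algorithms allow Gaussian noise of unknown variance \cite{DSYZ21}, or standard Gaussian noise with one unknown union of intervals \cite{KMKC26}. Hidden truncation that depends on $x$ has been handled when $(x,y)$ is jointly Gaussian and the set has low complexity \cite{LMZ24,VW26}. If selection is unrestricted apart from a lower bound on its probability, no estimator beats the rate $1/\sqrt{\log n}$, even for Gaussian data \cite{VPHK26}.

Our goal is to keep the parametric rate and polynomial time while giving up all three pieces of side information. Each sample has its own hidden selection rule, with no bound on how the rule varies with $x$. The noise law is any sub-Gaussian distribution, and it need not be symmetric, unimodal or absolutely continuous. We make two assumptions on the selection.
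\begin{description}
\item[Assumption I:] each sample survives with probability at least $a$, given its covariates.
\item[Assumption II:] there is an interval of noise values, reaching far enough into the upper tail, on which no sample is deleted. Its location is unknown, and it may carry only $1\%$ of the noise.
\end{description}
Section~\ref{sec:model} gives the precise versions, which also allow a little deletion inside the interval. For one-sided truncation with continuous noise, Assumption II follows from Assumption I, because every threshold lies below the upper $a$-quantile of the noise.

Under these assumptions we estimate $w$ in polynomial time with prediction error $O(\sqrt{k/n})$, for every design (Theorem~\ref{thm:main}). To our knowledge this is the first polynomial-time estimator with the parametric rate under arbitrary hidden thresholds, even for Gaussian noise. The constant is explicit. If the noise is $\sigma$-sub-Gaussian and each sample would survive with probability $a$ after its threshold is raised by $h\le\sigma$, the error is at most
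\[
\sigma\exp\Big(C\,\frac{\sigma^2}{h^2}\log^2\frac{\sigma}{ah}\Big)\sqrt{k/n}.
\]
For $h\ge a\sigma$ and small $a$ the exponent is optimal up to the value of $C$, even among estimators that are told the noise law and the threshold (Theorem~\ref{thm:lower}). For Gaussian-type tails the factor is $\mathrm{poly}(1/a)$, as in \cite{DGTZ19}.

Our result does not contain that of \cite{DGTZ19}. Their set may be a short interval, in which case estimation with unknown noise is impossible (Theorem~\ref{thm:lower}). They and \cite{KMKC26} also allow averaged forms of Assumption I, which we do not treat.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:model} defines the model. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:apps} contains its applications and Section~\ref{sec:lower} the lower bounds.

\medskip\noindent\textbf{Sample Selection and Self-Selection.}
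In Heckman's model \cite{Hec79} a response is seen when a second variable, correlated with the noise, is positive. Under self-selection \cite{CDIZ23} only the largest of several responses is seen, together with its index. Here no noise value is certain to survive, but large values are deleted very rarely. Our theorem then gives error $\tau$ from $k\cdot\mathrm{poly}(1/\tau)$ selected samples, for any noise with Gaussian-type tails. It needs no model for the selection equation, no excluded variable and no data on the unselected units. See Section~\ref{sec:apps}.

\subsection{Overview of the Techniques}

There is no likelihood to optimize, so we start from an identity. Shift the noise so that $\E e^{\lambda\eps}=1$, and let $m=\E[\eps e^{\lambda\eps}]$. If the current prediction for a sample falls short by $u$, its residual is $r=\eps+u$, and for every noise law
\[
\E\big[(r-m)e^{\lambda r}\big]=u\,e^{\lambda u}.
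\]
The right side has the sign of $u$. It keeps that sign when it is divided by an unknown survival probability. For a large constant $\lambda$, almost all of the tilted noise lies in the untruncated window. We therefore cut the weight $e^{\lambda r}$ off outside the window. This removes the selection bias exactly at the true parameter, and elsewhere it perturbs the identity by a small multiple of $|u|$ (Lemma~\ref{lem:bias}). Because $\lambda$ does not grow with $n$, the rate is parametric.

The difficulty is that samples with a large prediction error receive no weight. With an arbitrary design, all samples that are informative about some direction may be in this state, and the estimating equation can have spurious solutions. We deal with this by solving a semidefinite game at each step. One outcome is a small amount of extra weight that makes the weighted design well conditioned, and then weighted least squares gives a descent direction. The other outcome is a group of samples that have almost no weight. Truncation alone cannot produce such a group, so its predictions must be wrong, and the residuals show in which direction. Either way we move closer to the truth.

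Finally, $m$ is unknown. We try guesses in increasing order, and show that the algorithm's stopping rule certifies accuracy for every guess that is at most $m$.

\subsection{Further Related Work}

Semiparametric estimators for truncated regression go back to \cite{BCY83,Pow86,LY91,HP94}. They use the observed truncation points, and their guarantees are asymptotic in fixed dimension. Lee's quadratic mode regression \cite{Lee93} already applies least squares to a window of residuals. Nelson \cite{Nel77} treats unobserved thresholds in a linear Gaussian model. The algorithmic line that began with \cite{DGTZ19} also includes sparse regression \cite{DRZ20}.

The idea closest to ours is due to D'Haultf\oe uille and Maurel \cite{DM13}. They identify a selection model, without excluded variables, by assuming that selection becomes independent of the covariates as the outcome tends to infinity. The estimator of \cite{DMZ18} implements this with extremal quantile regression. Their condition is only a limit, and their estimator uses a vanishing fraction of the data and converges more slowly than $n^{-1/2}$. We use a fixed window and obtain finite-sample bounds in any dimension.

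Several of our tools are borrowed. Exponential tilting is the classical Esscher transform. Reweighting by semidefinite programming to restore a spectral condition appears in work on semi-random models \cite{CG18,JLM23}. Spectral constraints serve to handle arbitrary designs in \cite{CKMY21}, and in the projection set of \cite{DGTZ19}. Our measure of progress is that of the perceptron algorithm, and our concentration lemma is an offset bound in the sense of \cite{LRS15}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} We write $\norm{\cdot}$ for the Euclidean norm, $\one$ for the all-ones vector, $\one\{\cdot\}$ for an indicator, and $\circ$ for the entrywise product. The letter $C$ denotes absolute constants, which we do not optimize. Running times count operations on real numbers.

\smallskip\noindent\textbf{The Design.} Given $x_1,\dots,x_n\in\R^k$ with average $\bar x$, let
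\[
\Sigma=\frac1n\sum_i(x_i-\bar x)(x_i-\bar x)^T,\qquad \norm{w}_\Sigma^2=w^T\Sigma w .
\]
This is the prediction error up to an intercept. The intercept is not identifiable, since the location of the noise is unknown. If $\Sigma\succeq b^2I$ then $\norm w\le\norm w_\Sigma/b$. Let $V\subseteq\R^n$ be the space of vectors $(w^Tx_i+w_0)_{i\le n}$, let $d=\dim V\le k+1$, and let $P$ be the orthogonal projection onto $V$.

\smallskip\noindent\textbf{Sub-Gaussian Laws.} A law $F$ with mean $\mu$ is $\sigma$-sub-Gaussian if $\E_Fe^{t(\eps-\mu)}\le e^{t^2\sigma^2/2}$ for all $t\in\R$.

\smallskip\noindent\textbf{Gaussian Comparison.} We use the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT07}. If separable Gaussian processes $X,Y$ satisfy $\E X_t=\E Y_t$ and $\E(X_t-X_{t'})^2\le\E(Y_t-Y_{t'})^2$ for all $t,t'$, then $\E\sup_tX_t\le\E\sup_tY_t$.

\section{Linear Regression Model with Hidden Truncation}\label{sec:model}

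The unknowns are a vector $w^*\in\R^k$, a noise law $F$, and measurable \emph{selection functions} $\pi_1,\dots,\pi_n:\R\to[0,1]$. The covariates $x_1,\dots,x_n$ are fixed and arbitrary. Independently for each $i$:
\begin{enumerate}
\item a value $\eps_i$ is drawn from $F$;
\item it is accepted with probability $\pi_i(\eps_i)$, and otherwise step 1 is repeated;
\item the pair $(x_i,y_i)$ is revealed, where $y_i=w^{*T}x_i+\eps_i$.
\end{enumerate}
Truncation of the $i$th response to a set $S_i$ is the case $\pi_i(\eps)=\one\{w^{*T}x_i+\eps\in S_i\}$. Independent random covariates are covered by conditioning on those that are revealed.

\begin{definition}[\textsc{Survival Probability}]
The survival probability of sample $i$ is $\alpha_i=\E_F[\pi_i(\eps)]$. Expectation over its accepted noise is written $\E_i$, so that $\E_i[f]=\E_F[\pi_if]/\alpha_i$.
\end{definition}

\begin{assumption}[\textsc{Light Tails and Survival}]\label{as:1}
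The law $F$ is $\sigma$-sub-Gaussian with mean $\mu$, and $\alpha_i\ge a$ for all $i$, where $0<a\le1/2$.
\end{assumption}

The second assumption involves a tilt $\lambda\ge2/\sigma$, a tolerance $\zeta\ge0$, and an absolute constant $C_0$ that is fixed in Section~\ref{sec:weights}.

\begin{assumption}[\textsc{Common Window}]\label{as:2}
There are $q<Q\le\infty$ such that $\pi_i\ge1-\zeta$ on $(q,Q)$ for all $i$, and
\[
\E_Fe^{\lambda(\eps-q)}\ge\Big(\frac{\lambda\sigma}{a}\Big)^{C_0},\qquad
\lambda(Q-\mu)\ge C_0\Big(\lambda^2\sigma^2+\log\frac1a\Big),\qquad
\zeta\le\Big(\frac{a}{\lambda\sigma}\Big)^{C_0}.
\]
\end{assumption}

The main case is $Q=\infty$ and $\zeta=0$. Only the first inequality then remains, and it holds for all large $\lambda$ as soon as $F((q,\infty))>0$. Truncation from above is handled by negating the responses.

\section{Estimating the Parameters under Hidden Truncation}\label{sec:main}

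\begin{theorem}\label{thm:main}
There is an algorithm that is given $(x_i,y_i)_{i\le n}$ and the numbers $\sigma,a,\lambda,\zeta$, and runs in time $\mathrm{poly}(n,k)$. If Assumptions~\ref{as:1} and~\ref{as:2} hold, then with probability at least $9/10$ its output satisfies
\[
\norm{\hat w-w^*}_\Sigma\;\le\;\sigma\,\frac{e^{C\lambda^2\sigma^2}}{a^C}\sqrt{\frac kn}\;+\;\sigma\Big(\frac{\lambda\sigma}{a}\Big)^{C}\zeta .
\]
\end{theorem}

The algorithm is not given $F$, $\mu$, $q$, $Q$ or the functions $\pi_i$. The polynomial in the running time does not depend on $\sigma,a,\lambda,\zeta$.

\subsection{Exponentially Tilted Weights}\label{sec:weights}

We multiply the responses by $\lambda$. For the rest of this section and in the appendix, the tilt is $1$ and $\sigma\ge2$ stands for the former $\lambda\sigma$. In the analysis we move a constant from the noise to the regression function, so that
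\[
y=\theta^\circ+\eps,\qquad \theta^\circ\in V,\qquad \E_Fe^{\eps}=1 .
\]
The tilted mean $m=\E_F[\eps e^\eps]$ lies in $[0,2\sigma^2]$ (Lemma~\ref{lem:moments}). Set
\[
\Lambda=\frac\sigma a,\qquad \delta=\Lambda^{-C_1},\qquad U=5000\sigma^2+\log\frac1\delta,\qquad M=e^{3U},\qquad\kappa=\frac1{400U}.
\]
Since $\Lambda\ge4$ and $U\le(5000+C_1)\Lambda^2$, we can fix an absolute constant $C_1$ for which
\begin{equation}\label{eq:small}
\sqrt\delta\le10^{-12}(\Lambda U)^{-4}.
\end{equation}
All numerical comparisons between these parameters follow from \eqref{eq:small} and $M\ge\delta^{-3}$. We then take $C_0=25001+5C_1$. Since $\mu\ge-\sigma^2/2$ (Lemma~\ref{lem:moments}), Assumption~\ref{as:2} gives
\begin{equation}\label{eq:window}
q\le2\log\delta,\qquad Q\ge5U,\qquad\zeta\le\delta .
\end{equation}

The algorithm uses two functions of a residual $r$:
\[
W(r)=\max\big\{0,\min\{e^r-\delta,\;M(3U+1-r)\}\big\},\qquad
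\psi(r)=\max\big\{-1,\min\{1,\;r-U/2\}\big\}.
\]
The weight $W$ equals $(e^r-\delta)_+$ for $r\le3U$ and vanishes outside $(\log\delta,3U+1)$. It is $2M$-Lipschitz, and $W(r)\le\min\{e^r,M\}$. The target accuracy $\rho_0$ is defined by
\[
\rho_0^2=M^{35}d+\zeta^2n/\delta .
\]

\subsection{Outline of Proof of Theorem~\ref{thm:main}}

The algorithm is listed in Section~\ref{sec:alg}. It keeps an integer guess $c\ge0$ for $m$, a vector $t\in V$ of fitted values, and a scale $\rho$ that it halves until it reaches $\rho_0$. Only guesses $c\le m$ have to be analyzed. We call such a guess \emph{regular} if $e^{c-m}\ge\sqrt\delta$, and \emph{low} otherwise. The guess $c^*=\lfloor m\rfloor$ is regular.
\begin{enumerate}
\item Section~\ref{sec:pop} gives two inequalities for the expected contribution of one sample.
\item Section~\ref{sec:conc} transfers them to the data, uniformly over $t$. The rest of the proof is deterministic.
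\item Section~\ref{sec:repair} shows that we can either repair the weights or make progress.
\item Section~\ref{sec:wls} shows that with repaired weights we can either certify accuracy or make progress. It also shows that low guesses are rejected.
\item Section~\ref{sec:proof} combines these facts.
\end{enumerate}

\subsection{Bias of the Weighted Residuals}\label{sec:pop}

The two lemmas of this section are proved in Appendices~\ref{app:bias} and~\ref{app:sign}.

\begin{lemma}\label{lem:bias}
For each guess $c\le m$ there is a number $s$, with $|s-(c-m)|\le1$ and with $s=c-m$ if $c$ is low, such that the following holds. Put $\te=\eps+s-c$. For all $i$ and all $u\in\R$, with $r=\eps+s+u$,
\[
\big|\E_i[\te\,W(r)]\big|\le\frac{|u|}4\,\E_i[W(r)]+16\Lambda^2\delta|u|+\beta,
\]
where $\beta=52\Lambda^2\zeta$ if $c$ is regular and $\beta=57\Lambda^2\delta$ if $c$ is low.
\end{lemma}

The second lemma says that a sample either has substantial expected weight or reveals the sign of its prediction error.

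\begin{lemma}\label{lem:sign}
Let $c=c^*$. For all $i$ and all $u\in\R$, with $r=\eps+s+u$,
\[
u\,\E_i[\psi(r)]+50U\,\E_i[W(r)]\ge1/2 .
\]
\end{lemma}

The \emph{target} of a guess $c$ is $\theta=\theta^\circ-s\one\in V$. For a fit $t\in V$ we write $u=\theta-t$ for its error and $r=y-t$ for its residuals. Then $r_i=\eps_i+s+u_i$ and $r_i-c=\te_i+u_i$. We abbreviate $W_i=W(r_i)$.

\subsection{Uniform Concentration}\label{sec:conc}

For $u,v\in V$ put $\Gamma=M^{-3}(\norm u^2+\norm v^2+\rho_0^2)$. The next lemma is proved in Appendix~\ref{app:event}.

\begin{lemma}\label{lem:event}
With probability at least $9/10$ the following hold for all guesses $c\le m$ and all $u,v\in V$:
\begin{align}
\sum_iW_i\Big(v_i\te_i+\frac{u_i^2+v_i^2}8\Big)&\ge-16\Lambda^2\delta\norm u\norm v-\beta\sqrt n\norm v-\Gamma,\label{eq:E1}\\
\sum_i\min\Big\{0,\;v_i\te_i+\frac{v_i^2}8+M\Big\}&\ge-\delta\norm v^2-\Gamma,\label{eq:E2}\\
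\sum_i(1-\cos v_i)\Big(u_i\psi(r_i)+50UW_i-\frac12\Big)&\ge-\Gamma\qquad\text{if }c=c^*,\label{eq:E3}\\
\sum_ie^{\eps_i}\le100n/a,\qquad\sum_i(1+\eps_i^2)&\le100Mn.\label{eq:E4}
\end{align}
\end{lemma}

From now on we assume that this event occurs, and that $\rho\ge\rho_0$.

\subsection{Repairing the Weights}\label{sec:repair}

\begin{lemma}\label{lem:game}
Given $t$ and $\rho$, one of the following can be computed in time $\mathrm{poly}(n,k,M)$.
\begin{enumerate}
\item[(a)] A \emph{witness}: an $n\times n$ matrix $A\succeq0$ with range in $V$ and $\operatorname{tr}A\le\rho^2$, such that the numbers $\omega_i=1-e^{-A_{ii}}$ satisfy $\sum_i\omega_i(2\kappa-W_i)\ge\rho^2/M^2$.
\item[(b)] A \emph{repair}: a vector $z\in[0,\kappa]^n$ with $\sum_iz_i\le2\rho^2/M^2$, such that $\sum_i(W_i+z_i)v_i^2\ge\frac\kappa2\norm v^2$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the zero-sum game with payoff
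\[
\Phi(A,z)=\sum_i\big[(\kappa-W_i-z_i)A_{ii}+z_i\big].
\]
The maximizer chooses $A\succeq0$ with range in $V$ and trace at most $\rho^2$, and the minimizer chooses $z\in[0,\kappa]^n$. The payoff is affine in each argument and both sets are convex and compact. Semidefinite programming \cite{GLS88} therefore finds a pair $(A,z)$ with duality gap at most $\rho^2/M^2$. We have
\[
\min_{z'}\Phi(A,z')=\sum_i\big[\kappa\min\{A_{ii},1\}-W_iA_{ii}\big].
\]
If this is at least $\rho^2/M^2$, then $A$ is a witness, because $\frac12\min\{A_{ii},1\}\le\omega_i\le A_{ii}$. Otherwise $\Phi(A',z)\le2\rho^2/M^2$ for all feasible $A'$. The choice $A'=0$ bounds $\sum_iz_i$. The choice $A'=vv^T$ with $v\in V$ and $\norm v=\rho$ gives $\sum_i(W_i+z_i)v_i^2\ge(\kappa-2M^{-2})\norm v^2$, and this extends to all of $V$ by scaling.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $c=c^*$ and $\norm u\le\rho$. If $A$ is a witness, then replacing $t$ by $t+\frac18P(\omega\circ\psi(r))$ decreases $\norm u^2$ by at least $2\rho^2/M^3$.
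\end{lemma}

\begin{proof}
Let $\Omega=\sum_i\omega_i$. The witness inequality gives $\Omega\ge\rho^2/M^2$ and $\sum_i\omega_iW_i\le2\kappa\Omega$. A Gaussian vector $v\sim\mathcal N(0,2A)$ lies in $V$, and satisfies $\E(1-\cos v_i)=\omega_i$ and $\E\norm v^2\le2\rho^2$. Averaging \eqref{eq:E3} over $v$ yields
\[
\sum_i\omega_i\psi(r_i)u_i\ge\Big(\frac12-100U\kappa\Big)\Omega-\frac{4\rho^2}{M^3}\ge\frac\Omega8 .
\]
So $g=P(\omega\circ\psi(r))$ satisfies $\langle g,u\rangle\ge\Omega/8$ and $\norm g^2\le\sum_i\omega_i^2\le\Omega$. Hence $\norm{u-g/8}^2\le\norm u^2-\Omega/64$.
\end{proof}

\subsection{The Least Squares Step}\label{sec:wls}

Given a repair $z$, put $\langle v,v'\rangle_*=\sum_i(W_i+z_i)v_iv_i'$, and let $\norm\cdot_*$ be the associated seminorm. It is a norm on $V$. The algorithm computes the weighted least squares fit
\begin{equation}\label{eq:wls}
\hat u=\arg\min_{v\in V}\norm{r-c\one-v}_* .
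\end{equation}
We say that $t$ is \emph{certified at scale $\rho$} if $\norm{\hat u}_*\le\sqrt\kappa\rho/8$. The next lemma shows that $\hat u$ approximates the unknown error $u$. It needs no prior bound on $\norm u$.

\begin{lemma}\label{lem:wls}
For every guess $c\le m$, every $t\in V$ and every repair,
\[
\norm{\hat u-u}_*\le\tfrac12\norm u_*+\sqrt{2E},\qquad\text{where }E=\frac{16\beta^2n}\kappa+\frac{4\rho^2}M .
\]
In particular $\norm u_*\le2\norm{\hat u}_*+2\sqrt{2E}$.
\end{lemma}

\begin{proof}
For $0\le z_i\le1$ and any real $b$ we have $z_ib\ge\min\{0,b+M\}-Mz_i$. Apply this with $b=v_i\te_i+v_i^2/8$, and add \eqref{eq:E1} and \eqref{eq:E2}. For all $v\in V$ we get
\[
\langle\te,v\rangle_*+\tfrac18\big(\norm u_*^2+\norm v_*^2\big)\ge-16\Lambda^2\delta\norm u\norm v-\beta\sqrt n\norm v-\delta\norm v^2-2\Gamma-\frac{2\rho^2}M .
\]
Now $\beta\sqrt n\norm v\le\frac\kappa{64}\norm v^2+16\beta^2n/\kappa$ and $16\Lambda^2\delta+\delta+2M^{-3}\le\kappa/64$. So the right side is at least $-\frac\kappa{32}(\norm u^2+\norm v^2)-E$. By the repair property this is at least $-\frac1{16}(\norm u_*^2+\norm v_*^2)-E$. Replacing $v$ by $-v$, we obtain
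\[
\langle\te,v\rangle_*\le\tfrac15\big(\norm u_*^2+\norm v_*^2\big)+E\qquad\text{for all }v\in V.
\]
Since $r-c\one=\te+u$, the vector $v=\hat u-u$ is the weighted projection of $\te$ onto $V$, and so $\langle\te,v\rangle_*=\norm v_*^2$. It follows that $\norm v_*^2\le\frac14\norm u_*^2+\frac54E$. The last claim follows by the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $c$ be regular and let $z$ be a repair. If $t$ is certified at scale $\rho$, then $\norm u\le\rho/2$. If it is not, then replacing $t$ by $t+\frac1{6M}P((W+z)\circ\hat u)$ decreases $\norm u^2$ by at least $2\rho^2/M^3$.
\end{lemma}

\begin{proof}
We have $\beta=52\Lambda^2\zeta$ and $\zeta^2n\le\delta\rho^2$, so $\sqrt{2E}\le\sqrt\kappa\rho/40$. If $t$ is certified, Lemma~\ref{lem:wls} gives $\norm u_*\le0.3\sqrt\kappa\rho$. Hence $\norm u\le\sqrt{2/\kappa}\,\norm u_*\le\rho/2$.

If $t$ is not certified, then $\norm{\hat u-u}_*\le\frac12\norm u_*+\frac15\norm{\hat u}_*$. Therefore
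\[
2\langle\hat u,u\rangle_*=\norm{\hat u}_*^2+\norm u_*^2-\norm{\hat u-u}_*^2\ge\tfrac{23}{25}\norm{\hat u}_*^2 .
\]
The vector $g=P((W+z)\circ\hat u)$ thus satisfies $\langle g,u\rangle=\langle\hat u,u\rangle_*\ge\frac13\norm{\hat u}_*^2$. Also $\norm g^2\le2M\norm{\hat u}_*^2$, since $W_i+z_i\le2M$. So the step decreases $\norm u^2$ by at least $\norm{\hat u}_*^2/(18M)\ge\kappa\rho^2/(1152M)$.
\end{proof}

\begin{lemma}\label{lem:low}
If $\rho_0^2\le2\delta n$ and $c$ is low, then no $t$ is certified at scale $\rho_0$.
\end{lemma}

\begin{proof}
Here $\beta=57\Lambda^2\delta$, so $E\le\delta n$. If $t$ were certified, Lemma~\ref{lem:wls} would give $\norm u_*\le4\sqrt{\delta n}$. When $u_i>1$ we have $W_i\le W_iu_i^2$. When $u_i\le1$ we have $W_i\le e^{\eps_i+s+1}\le3\sqrt\delta\,e^{\eps_i}$, because $s=c-m$. By \eqref{eq:E4},
\[
\sum_iW_i\le16\delta n+300\sqrt\delta\,n/a<\kappa n/4 .
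\]
But the repair property with $v=\one$ gives $\sum_iW_i\ge\kappa n/2-2\rho_0^2/M^2\ge\kappa n/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $M^{35}d>\delta n$, the algorithm uses $t=Py$. By \eqref{eq:E4}, $\norm{\theta^\circ-t}^2\le\norm\eps^2\le M^2n\le M^{38}d$.

Otherwise $M\le n$ and $\rho_0^2\le2\delta n$. There are $O(\sigma^2)$ guesses, $O(\log n)$ scales for each guess, and $\lceil M^3\rceil$ iterations for each scale. As $\sigma^2\le M$, the running time is $\mathrm{poly}(n,k)$.

We claim that the run with guess $c^*$ succeeds. For this guess $|s|\le2$, so initially $\norm u^2\le\sum_i(\eps_i+s)^2\le M^2n\le\rho^2$. Suppose that \textsc{Refine} is called with $\norm u\le\rho$. By Lemmas~\ref{lem:cut} and~\ref{lem:regular}, each iteration that does not return decreases $\norm u^2$ by at least $2\rho^2/M^3$. So the call returns a certified fit, and this fit has $\norm u\le\rho/2$. The claim follows by induction on the scales.

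The first successful guess is therefore at most $c^*$. It is regular by Lemma~\ref{lem:low}. By Lemma~\ref{lem:regular} its fit is within $\rho_0$ of its target, which differs from $\theta^\circ$ by a multiple of $\one$. In both cases, returning to the original units,
\[
n\lambda^2\norm{\hat w-w^*}_\Sigma^2=\min_{b\in\R}\norm{\theta^\circ-t-b\one}^2\le M^{38}d+\zeta^2n/\delta .
\]
It remains to substitute $d\le2k$, $1/\lambda\le\sigma$, $\delta=(a/\lambda\sigma)^{C_1}$ and $M=e^{15000\lambda^2\sigma^2}\delta^{-3}$.\qed

\subsection{Full Description of the Algorithm}\label{sec:alg}

\noindent\textsc{Estimate}
\begin{enumerate}
\item Multiply $y$ and $\sigma$ by $\lambda$, and compute the parameters of Section~\ref{sec:weights}. If $M^{35}d>\delta n$, set $t\gets Py$ and go to step 3.
\item Let $j\ge0$ be the least integer with $2^j\rho_0\ge M\sqrt n$. For $c=0,1,\dots,\lfloor2\sigma^2\rfloor$:
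\begin{enumerate}
\item Set $t\gets Py$.
\item For $\rho=2^j\rho_0,\,2^{j-1}\rho_0,\dots,\rho_0$, set $t\gets\textsc{Refine}(t,c,\rho)$. If a call fails, move to the next guess.
\item If no call failed, go to step 3.
\end{enumerate}
If all guesses fail, output $0$.
\item Output a vector $\hat w$ for which $t_i-\lambda\hat w^Tx_i$ does not depend on $i$.
\end{enumerate}

\noindent$\textsc{Refine}(t,c,\rho)$. Repeat the following $\lceil M^3\rceil$ times, and fail if nothing is returned.
\begin{enumerate}
\item Compute $r=y-t$ and the weights $W_i$, and apply Lemma~\ref{lem:game}.
\item If it gives a witness, set $t\gets t+\frac18P(\omega\circ\psi(r))$.
\item If it gives a repair, compute $\hat u$ by \eqref{eq:wls}. If $\norm{\hat u}_*\le\sqrt\kappa\rho/8$, return $t$. Otherwise set $t\gets t+\frac1{6M}P((W+z)\circ\hat u)$.
\end{enumerate}

\section{Hidden Thresholds, Sample Selection and Self-Selection}\label{sec:apps}

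We return to the original units. All algorithms in this section run in time $\mathrm{poly}(n,k)$ and succeed with probability $9/10$.

\begin{corollary}\label{cor:margin}
Let $F$ be $\sigma$-sub-Gaussian. Suppose that $\pi_i=1$ on $(q,\infty)$ for all $i$, and that $F((q+h,\infty))\ge a$, where $0<h\le\sigma$ and $0<a\le1/2$.
\begin{enumerate}
\item[(i)] Given $\sigma,a,h$, one can achieve
$\norm{\hat w-w^*}_\Sigma\le\sigma\exp\big(C\frac{\sigma^2}{h^2}\log^2\frac\sigma{ah}\big)\sqrt{k/n}$.
\item[(ii)] Given only the data, one can achieve $\norm{\hat w-w^*}_\Sigma\le\sqrt{k\log(n/k)/n}$ whenever $n/k$ exceeds a constant that depends only on $\sigma,a,h$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\alpha_i\ge a$ and $\E_Fe^{\lambda(\eps-q)}\ge ae^{\lambda h}$. Take $Q=\infty$ and $\zeta=0$. For (i), let $L=\log(\sigma/(ah))\ge\log2$ and $\lambda=C'L/h$. Then $\lambda\sigma/a\le C'e^{2L}$ and $ae^{\lambda h}\ge e^{(C'-1)L}$, so Assumption~\ref{as:2} holds for a large absolute constant $C'$.

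For (ii), run the algorithm with its inputs $\lambda$, $\sigma$ and $1/a$ all equal to $L=(\log\log(n/k))^{1/5}$. For large $n/k$ both assumptions hold with these inputs, and $L^{C+1}e^{CL^4}\le\sqrt{\log(n/k)}$.
\end{proof}

This covers arbitrary hidden thresholds, $\pi_i(\eps)=\one\{w^{*T}x_i+\eps>T_i\}$, for every continuous sub-Gaussian $F$. Indeed, if all survival probabilities are at least $a$, let $q$ be the largest number with $F((q,\infty))=a$. Then $\pi_i=1$ on $(q,\infty)$, and $F((q+h,\infty))\ge a/2$ for some $h>0$ that depends only on $F$ and $a$.

The dependence on $a$ improves when the upper tail of the noise is not too thin. For $B\ge1$, we say that a $\sigma$-sub-Gaussian law has a \emph{$B$-Gaussian tail} if $F((\mu+r\sigma,\infty))\ge e^{-B(1+r^2)}$ for all $r\ge0$. Every finite Gaussian mixture has this property for some $B$. Below, $C_B$ denotes constants that depend only on $B$, and the algorithm is given the numerical parameters.

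\begin{corollary}\label{cor:gauss}
Let $F$ be $\sigma$-sub-Gaussian with a $B$-Gaussian tail.
\begin{enumerate}
\item[(i)] Under arbitrary hidden thresholds with survival probabilities at least $a\in(0,1/2]$, one can achieve $\norm{\hat w-w^*}_\Sigma\le\sigma a^{-C_B}\sqrt{k/n}$.
\item[(ii)] Suppose that $1-\pi_i(\mu+r\sigma)\le He^{-r^2/B}$ for all $i$ and all $r\ge0$, where $H\ge2$. Then for $\tau\in(0,1)$ one can achieve $\norm{\hat w-w^*}_\Sigma\le\tau\sigma$ whenever $n\ge k(H/\tau)^{C_B}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $R\ge1$ take $q=\mu+R\sigma$, $Q=\infty$ and $\lambda\sigma=8BR$. The tail bound at $r=4R$ gives
\[
\E_Fe^{\lambda(\eps-q)}\ge\exp\big(24BR^2-B-16BR^2\big)\ge e^{R^2}.
\]
In (i), sub-Gaussianity shows that all noise values above $\mu+\sigma\sqrt{2\log(1/a)}$ are accepted. So Assumption~\ref{as:2} holds with $\zeta=0$ and $R^2=C_B\log(1/a)$.

In (ii), $\pi_i\ge1/2$ above $\mu+\sigma\sqrt{B\log(2H)}$, so Assumption~\ref{as:1} holds with $a=H^{-C_B}$. Take $\zeta=He^{-R^2/B}$, and let $R^2$ be a large multiple of $\log(H/\tau)$, depending on $B$. Then Assumption~\ref{as:2} holds, and the second term in Theorem~\ref{thm:main} is at most $\tau\sigma/2$. The first term is at most $\sigma(H/\tau)^{C_B}\sqrt{k/n}$.
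\end{proof}

\noindent\textbf{Heckman-Type Selection.} Let $\mu=0$, and suppose that a sample is seen if and only if $g(x)+\eps+\xi>0$. Here $g\ge-B_0\sigma$ is an arbitrary unknown function. Given $(x,\eps)$, the variable $\xi$ is centered and $B_0\sigma$-sub-Gaussian, with unknown law. Then
\[
1-\pi_i(r\sigma)\le e^{-(r-B_0)_+^2/(2B_0^2)}\le2e^{-r^2/(4B_0^2)}.
\]
So Corollary~\ref{cor:gauss}(ii) applies with $H=2$, after increasing $B$ to at least $4B_0^2$.

\smallskip\noindent\textbf{Self-Selection with a Known Index.} There are $\ell\ge2$ responses $w_j^Tx+\eps_j$, and we see $x$, the largest response and its index. Suppose that $|w_j^Tx|\le B_0\sigma$, and that the $\eps_j$ are independent, centered and $\sigma$-sub-Gaussian with $B$-Gaussian tails. Their laws are unknown and may differ. Conditionally on which samples are won by index $j$, those samples follow our model, and a union bound gives
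\[
1-\pi_i(r\sigma)\le\ell e^{-(r-2B_0)_+^2/2}\le\ell e^{2B_0^2}e^{-r^2/4}.
\]
For fixed $B$ and $B_0$, each sample is won by $j$ with probability at least $1/\mathrm{poly}(\ell)$. Hence $k\cdot\mathrm{poly}(\ell/\tau)$ samples determine $w_j$ to error $\tau\sigma$, measured in the covariance of the samples that $j$ wins. The polynomial-time algorithm of \cite{CDIZ23} for this problem assumes Gaussian noise.

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $0<h\le\sigma$ and $0<a\le c_0$, and let $n$ be a multiple of $2k$. Put $q=h$. There are a design and a $\sigma$-sub-Gaussian law $F$ with $F((q+h,\infty))\ge a$ such that the following hold for the parameter set $[-h,0]^k$.
\begin{enumerate}
\item[(i)] Under truncation to $y>0$, every $\pi_i$ equals $1$ on $(q,\infty)$. Every estimator, even one that knows $F$ and the threshold, satisfies for some $w^*$, with probability at least $1/3$,
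\[
\norm{\hat w-w^*}_\Sigma\ge c_0\min\Big\{h,\;\sigma\exp\Big(c_0\frac{\sigma^2}{h^2}\log^2\frac1a\Big)\sqrt{\frac kn}\Big\}.
\]
\item[(ii)] Under truncation to a suitable bounded interval, $\alpha_i\ge a$ and $\pi_i=1$ on $(q,Q)$ for all $i$, where $Q\ge\mu+c_0\frac{\sigma^2}h\log\frac1a$. Nevertheless, two parameters at $\Sigma$-distance $h/2$ generate the same distribution of samples.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For $h\ge a\sigma$ and large $n$, part (i) matches the exponent in Corollary~\ref{cor:margin}. With the tilt used there, Assumption~\ref{as:2} only asks that $Q\ge\mu+C\frac{\sigma^2}h\log\frac1a$. So by part (ii) the required reach of the window is also optimal up to a constant. Finally, taking $h$ of order $\sigma/\sqrt{\log(n/k)}$ in part (i) shows that without a margin no polynomial rate holds uniformly over sub-Gaussian laws.

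\appendix
\section{Proofs Omitted from the Main Text}

Except in Appendix~\ref{app:lower}, we use the normalization of Section~\ref{sec:weights}.

\subsection{A Concentration Result}

\begin{lemma}\label{lem:offset}
Let $B\ge1$ and $0<\gamma\le1$, and suppose that $\E_i(1+\eps^2)^2\le B$ for all $i$. Let $f(\eps,\xi)$, with $\xi\in\R^2$, be a measurable function such that:
\begin{enumerate}
\item[(i)] $f(\eps,0)=0$ and $f(\eps,\xi)\ge-B(1+\eps^2)$;
\item[(ii)] for each $R\ge1$, $f(\eps,\cdot)$ is $BR^2(1+\eps^2)$-Lipschitz on the disc $\norm\xi\le R$;
\item[(iii)] $\E_if(\eps,\xi)\ge-\varphi(\xi)$ for all $i$ and $\xi$, where $\varphi\ge0$.
\end{enumerate}
Then there is a random variable $D\ge0$ with $\E D\le5000B^7\gamma^{-3}d$ such that for all $u,v\in V$, with $\xi_i=(u_i,v_i)$,
\[
\sum_if(\eps_i,\xi_i)\ge-\sum_i\varphi(\xi_i)-\gamma\big(\norm u^2+\norm v^2\big)-D .
\]
\end{lemma}

\begin{proof}
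Let $R^2=2B^2/\gamma$ and $\chi(\xi)=\min\{1,(2-\norm\xi/R)_+\}$. Define $\tilde f=\chi f-(1-\chi)B(1+\eps^2)$. Then $\tilde f\le f$ and $\tilde f(\eps,0)=0$, and
\[
\E_i\tilde f(\eps,\xi)\ge-\varphi(\xi)-B^2\one\{\norm\xi>R\}\ge-\varphi(\xi)-\tfrac\gamma2\norm\xi^2 .
\]
On the disc of radius $2R$ we have $|f|\le8BR^3(1+\eps^2)$, and outside it $\tilde f$ is constant in $\xi$. So $\tilde f(\eps_i,\cdot)$ is Lipschitz on $\R^2$ with constant $L_i=13BR^2(1+\eps_i^2)$. The required inequality holds with
\[
D=\sup_{u,v\in V}\Big[\sum_i\big(\E_i\tilde f(\eps,\xi_i)-\tilde f(\eps_i,\xi_i)\big)-\tfrac\gamma2\big(\norm u^2+\norm v^2\big)\Big]\ge0 .
\]
Symmetrize with random signs, and write each sign as $\sqrt{\pi/2}\,\E[g_i\mid\operatorname{sign}g_i]$ with $g_i$ standard Gaussian. Jensen's inequality gives
\[
\E D\le2\,\E\sup_{u,v\in V}\Big[\sqrt{\pi/2}\sum_ig_i\tilde f(\eps_i,\xi_i)-\tfrac\gamma4\big(\norm u^2+\norm v^2\big)\Big].
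\]
Condition on the $\eps_i$. By the Sudakov--Fernique inequality, the right side does not decrease when $g_i\tilde f(\eps_i,\xi_i)$ is replaced by $L_i(g_iu_i+g_i'v_i)$, with $g'$ an independent copy of $g$. The supremum then equals $\frac\pi{2\gamma}(\norm{P(L\circ g)}^2+\norm{P(L\circ g')}^2)$. Hence
\[
\E D\le\frac{2\pi}\gamma\sum_iP_{ii}\,\E L_i^2\le\frac{2\pi}\gamma\cdot169B^3R^4d\le5000B^7\gamma^{-3}d.\qedhere
\]
\end{proof}

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:moments}
We have $-\sigma^2/2\le\mu\le0$ and $0\le m\le2\sigma^2$, and $\E_Fe^{t|\eps|}\le2e^{t^2\sigma^2}$ for $t\ge1$. If $\te=\eps-m'$ with $|m'-m|\le1$, then
\begin{gather}
\E_F|\te|\le4\sigma^2,\qquad\E_F[|\te|e^\eps]\le6\sigma^2,\qquad\E_i\te^2\le\delta M,\qquad\E_i(1+\eps^2)^2\le M,\label{eq:mom}\\
M\,\E_F\big[(1+|\te|)\one\{|\te|\ge U/16\}\big]\le\delta.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
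The bounds on $\mu$ follow from $e^\mu\le\E_Fe^\eps=1\le e^{\mu+\sigma^2/2}$. Together with $e^{t|\eps|}\le e^{t\eps}+e^{-t\eps}$ they give the bound on $\E_Fe^{t|\eps|}$. Jensen's inequality under the probability measure $e^\eps dF$ gives $e^{-m}\le1$ and $e^m\le\E_Fe^{2\eps}\le e^{2\sigma^2}$. In particular $|m'|\le3\sigma^2$.

The first two bounds in \eqref{eq:mom} follow from $\E_F|\eps|\le\sigma^2/2+\sigma\le\sigma^2$ and $\E_F[|\eps|e^\eps]\le m+2/e\le3\sigma^2$. Since $\E_i\le\E_F/a$ on nonnegative functions, $\E_i\te^2\le13\sigma^4/a$ and $\E_i(1+\eps^2)^2\le4\E_ie^{2|\eps|}\le8e^{4\sigma^2}/a$. These give the other two.

For \eqref{eq:tail}, the integrand is at most $e^{65|\te|-4U}$, and $\E_Fe^{65|\te|}\le e^{5000\sigma^2}$.
\end{proof}

For $p\in\R$ define $J(p)=\E_F[W(\eps+p)]$ and $N(p)=\E_F[(\eps-m)W(\eps+p)]$. Put $\delta_1=5\sigma^2\delta$.

\begin{lemma}\label{lem:JN}
On $(-\infty,U]$, the function $J(p)-e^p$ is bounded in absolute value by $2\delta$ and is $2\delta$-Lipschitz. On the same interval, $|N|\le\delta_1$ and $N$ is $\delta_1$-Lipschitz.
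\end{lemma}

\begin{proof}
Let $\Delta(r)=e^r-W(r)$. Since $\E_Fe^\eps=1$ and $\E_F[(\eps-m)e^\eps]=0$,
\[
J(p)-e^p=-\E_F[\Delta(\eps+p)],\qquad N(p)=-\E_F[(\eps-m)\Delta(\eps+p)].
\]
For $r\le3U$ we have $\Delta(r)=\min\{e^r,\delta\}$. For $r>3U$, both $\Delta$ and $|\Delta'|$ are at most $2e^r\le2e^{2r-3U}$. So for $p\le U$, the function $p\mapsto\Delta(\eps+p)$ is bounded by $\delta+2e^{2\eps-U}$ and is Lipschitz with the same constant. The lemma follows from $\E_F|\eps-m|\le4\sigma^2$ and
\[
2e^{-U}\E_F\big[(1+|\eps-m|)e^{2\eps}\big]\le4e^{11\sigma^2-U}\le\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bias}}\label{app:bias}

\noindent\textbf{Choice of $s$.} If $c$ is low, put $s=c-m$. If $c$ is regular, Lemma~\ref{lem:JN} gives $J\ge\sqrt\delta/4>\delta_1\ge|N|$ on $[c-m-1,c-m+1]$. So the continuous function $N(p)+(p+m-c)J(p)$ changes sign on this interval, and we let $s$ be a zero. In both cases $-2\sigma^2-1\le s\le1$, and $\te=\eps-m'$ where $m'=c-s$ satisfies $|m'-m|\le1$. Write $p=s+u$ and $W=W(\eps+p)$.

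\smallskip\noindent\textbf{Large shifts.} If $p>U$ then $u\ge U-1$, and \eqref{eq:tail} gives $\E_i[|\te|W]\le\frac U{16}\E_iW+\delta/a$. This implies the claim. From now on $p\le U$.

\smallskip\noindent\textbf{The untruncated law.} If $c$ is low, then $|\E_F[\te W]|=|N(p)|\le\delta_1$. If $c$ is regular, then $N(s)+(m-m')J(s)=0$. Hence $|m-m'|\le\delta_1/J(s)$, and
\[
\E_F[\te W]=N(p)-N(s)+(m-m')\big(J(p)-J(s)\big).
\]
Lemma~\ref{lem:JN} and $J(s)\ge\sqrt\delta/4$ give
\[
|J(p)-J(s)|\le|u|(e^p+e^s+2\delta)\le|u|\big(J(p)+2J(s)\big).
\]
Since $\delta_1/J(s)\le1/32$, we obtain in both cases
\begin{equation}\label{eq:untrunc}
|\E_F[\te W]|\le\tfrac1{32}|u|J(p)+3\delta_1|u|+\delta_1\one\{c\text{ is low}\}.
\end{equation}

\smallskip\noindent\textbf{The deleted mass.} Let $Z=\E_F[(1-\pi_i)(1+|\te|)W]$. We have $1-\pi_i\le\one\{\eps\le q\}+\one\{\eps\ge Q\}+\zeta$, and we bound the three contributions using \eqref{eq:window}.
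\begin{itemize}
\item The first vanishes unless $q+p>\log\delta$. In that case $p>\log(1/\delta)$, so $u\ge1$ and $e^p\le2J(p)$. The contribution is then at most $5\sigma^2e^{q+p}\le J(p)/32$.
\item The second vanishes unless $Q+p<3U+1$, which forces $u\le-1$. It is at most $\delta$ by \eqref{eq:tail}.
\item The third is at most $7\sigma^2\zeta e^p$ by \eqref{eq:mom}. This is always at most $J(p)/32+\delta$. If $|u|<1$, then $p<2$ and it is at most $52\sigma^2\zeta$.
\end{itemize}
Therefore
\begin{equation}\label{eq:Z}
Z\le\tfrac1{16}J(p)+2\delta\qquad\text{and}\qquad Z\le|u|\big(\tfrac1{16}J(p)+2\delta\big)+52\sigma^2\zeta .
\end{equation}
The first of these bounds gives
\begin{equation}\label{eq:mass}
\alpha_i\E_iW\ge\tfrac{15}{16}J(p)-2\delta ,
\end{equation}
and hence $J(p)\le2\alpha_i\E_iW+4\delta$. Combining this with \eqref{eq:untrunc} and the second bound in \eqref{eq:Z},
\[
\alpha_i|\E_i[\te W]|\le|\E_F[\te W]|+Z\le\frac{|u|}4\alpha_i\E_iW+16\sigma^2\delta|u|+52\sigma^2\zeta+5\sigma^2\delta\,\one\{c\text{ is low}\}.
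\]
Divide by $\alpha_i\ge a$, and use $\sigma^2/a\le\Lambda^2$ and $\zeta\le\delta$.\qed

\subsection{Proof of Lemma~\ref{lem:sign}}\label{app:sign}

Here $-2\le s\le1$. Let $p=s+u$. By \eqref{eq:tail}, the accepted noise satisfies $|\eps|\le U/4$ with probability at least $1-\delta/a\ge3/4$.

If $p\le-3$, then $u\le-1$, and $\psi(r)=-1$ whenever $|\eps|\le U/4$. If $p\ge U$, then $u\ge1$, and $\psi(r)=1$ whenever $|\eps|\le U/4$. In both cases $u\,\E_i\psi(r)\ge1/2$.

If $-3<p<U$, then \eqref{eq:mass} and Lemma~\ref{lem:JN} give $\E_iW(r)\ge\frac{15}{16}e^{-3}-4\delta\ge\frac1{25}$. Since $|u|\le U+2$, we get $u\,\E_i\psi(r)+50U\,\E_iW(r)\ge2U-|u|\ge1/2$.\qed

\subsection{Proof of Lemma~\ref{lem:event}}\label{app:event}

We apply Lemma~\ref{lem:offset} with $B=M^3$ and $\gamma=M^{-3}$ to the following functions of $\eps$ and $(u,v)\in\R^2$, where $r=\eps+s+u$:
\begin{align*}
f_1&=W(r)\big(v\te+(u^2+v^2)/8\big),&\varphi_1&=16\Lambda^2\delta|uv|+\beta|v|,\\
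f_2&=\min\{0,\;v\te+v^2/8+M\},&\varphi_2&=\delta v^2,\\
f_3&=(1-\cos v)\big(u\psi(r)+50UW(r)-1/2\big),&\varphi_3&=0 .
\end{align*}
The function $f_3$ is used only for $c=c^*$.

All three functions vanish at the origin. The lower bound in (i) follows from $v\te+v^2/8\ge-2\te^2$ and from $u\psi(r)\ge-(|\eps|+U)$. The latter holds because $u$ and $r-U/2$ can have opposite signs only if $|u|\le|\eps+s-U/2|$.

Condition (ii) follows from the product rule. Indeed $|\te|\le|\eps|+3\sigma^2$, the function $W$ is bounded by $M$ and $2M$-Lipschitz, and $\psi$ is bounded by $1$ and $1$-Lipschitz.

Condition (iii) for $f_1$ follows from Lemma~\ref{lem:bias} and $|uv|/4\le(u^2+v^2)/8$. For $f_2$ it follows from \eqref{eq:mom} and $f_2\ge-(|v\te|-M)_+\ge-v^2\te^2/(4M)$. For $f_3$ it is Lemma~\ref{lem:sign}.

Over all guesses there are at most $M$ applications, each with $\E D\le5000M^{30}d$. By Markov's inequality, with probability $0.99$ all of them have $D\le M^{32}d\le M^{-3}\rho_0^2$. The Cauchy--Schwarz inequality then gives \eqref{eq:E1}--\eqref{eq:E3}. Each bound in \eqref{eq:E4} holds with probability $0.99$ by Markov's inequality, since $\E_ie^\eps\le1/a$ and $\E_i(1+\eps^2)\le M$.\qed

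\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

For $R\ge4$, let $F$ have density proportional to $f(x)=\exp(-Rx-(x-R)_+^2)$ on $x\ge0$. The integral of $f$ lies in $[1/(2R),1/R]$. Since $(\log f)'\le-R$, we have $F((x,\infty))\le2f(x)\le2e^{-3x^2/4}$. So $F$ is $\sigma_0$-sub-Gaussian for an absolute constant $\sigma_0\ge1$. Its mean is at most $2/R$.

Choose units in which $\sigma=\sigma_0$, and set $R=\log(1/a)/(3h)$. If $c_0$ is small, then $R\ge4\sigma_0\ge4h$. Hence
\[
F((2h,\infty))\ge e^{-2Rh}-e^{-R^2}\ge a^{2/3}-a^{4/3}\ge a .
\]
Place half of the covariates at $0$, and $n/(2k)$ of them at each standard basis vector. Then $\Sigma\succeq I/(4k)$. For $w^*\in[-h,0]^k$, every sample has $w^{*T}x_i=-\tau$ for some $\tau\in[0,h]$.

\smallskip\noindent\textbf{Proof of (i).} Such a sample is accepted exactly when $\eps>\tau$. Its response has density $p_\tau(y)\propto\exp(-Ry-(y+\tau-R)_+^2)$ on $y>0$. So $p_\tau\propto p_0e^{-G}$, where
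\[
0\le G(y)\le2\tau(y+\tau-R)_+\le2\tau(y-R/2)_+ .
\]
Using $p_0(y)\le2Re^{-Ry}$ and $R\ge4$,
\[
\mathrm{KL}(p_0\,\|\,p_\tau)=\E_{p_0}G+\log\E_{p_0}e^{-G}\le\tfrac12\E_{p_0}G^2\le\tfrac12\tau^2e^{-R^2/2}.
\]
Let $\tau=\min\{h,\frac1{10}e^{R^2/4}\sqrt{k/n}\}$, and draw $w^*$ uniformly from $\{0,-\tau\}^k$. Only $n/(2k)$ samples depend on a given coordinate, and their total divergence is at most $1/400$. By Pinsker's inequality, any rule misclassifies that coordinate with probability at least $0.48$.

Round each coordinate of $\hat w$ to the nearer of $0$ and $-\tau$. The expected fraction of wrong coordinates is at least $0.48$. So with probability at least $(0.48-0.2)/0.8>1/3$, at least $k/5$ coordinates are wrong. In that event $\norm{\hat w-w^*}_\Sigma^2\ge\frac1{4k}\cdot\frac k5\cdot\frac{\tau^2}4=\frac{\tau^2}{80}$. Some $w^*$ does at least as badly as this average.

\smallskip\noindent\textbf{Proof of (ii).} Truncate to $0<y<R/2$. All noise values in $(h,R/2)$ are accepted, so
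\[
\alpha_i\ge e^{-Rh}-e^{-R^2/2}\ge a^{1/3}-a^{2/3}\ge a .
\]
With $Q=R/2$ we have $Q-\mu\ge R/4$. For every $\tau\in[0,h]$ the response has density proportional to $e^{-Ry}$ on $(0,R/2)$. So the parameters $0$ and $-h\one$ generate the same distribution, and their $\Sigma$-distance is $h/2$.\qed

\end{document}
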